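\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Irreducible Covariant Sectors\\ with Negative Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be a local M\"obius covariant net on $S^1$. Bertozzini, Conti and
Longo asked whether an irreducible covariant sector of $\A$ must have
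positive energy, and expected this at least for strongly additive $\A$.
We construct two irreducible sectors whose energy spectrum is the whole real
line. The first is M\"obius covariant. The second is translation-dilation
covariant and belongs to a strongly additive net. On the other hand, for an
inductive limit of diffeomorphism covariant nets, a M\"obius covariant
representation has positive energy iff the group acts trivially on its
center. We also prove, for an arbitrary net, a criterion for positive
energy in terms of unbounded left inverses and the stability of positive
energy under composition, thus removing strong additivity from their
theorem.
\end{abstract}

\section{Introduction}

In most situations the spectrum condition passes from the vacuum to the
charged sectors. On Minkowski spacetime this was shown for covariant sectors
with finite statistics by Doplicher, Haag and Roberts \cite{DHR}.
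Bertozzini, Conti and Longo \cite{BCL} obtained the corresponding theorem
for M\"obius covariant nets on the circle and began the analysis of the
infinite index case. For a strongly additive net they characterized the
irreducible sectors with positive energy by means of unbounded left
inverses, and deduced that positive energy is preserved by composition. They
also found a reducible sector with negative energy, for a net which is not
strongly additive. They asked whether irreducibility and covariance force
the energy to be positive, and considered this likely at least under strong
additivity.

The diffeomorphism covariant case has since been settled. Every
representation is then M\"obius covariant, by D'Antoni, Fredenhagen and
K\"oster \cite{DFK}, and has positive energy, by Weiner \cite{We}; Del
Vecchio, Iovieno and Tanimoto \cite{DIT} extended the positivity to
solitons. These proofs rest on the stress-energy tensor, which even a
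strongly additive net may lack \cite{CW}. For general nets a sufficient
condition is given in \cite{Sv}, but to our knowledge the question has
remained open.

We shall answer it in the negative. Our first example (Theorem 5.1) is an
irreducible M\"obius covariant representation with energy spectrum $\R$. The
net is the even part of the one generated by the derivative of the $U(1)$
current, and the representation has antiperiodic boundary conditions. The
commutator of the modes of frequency $\pm m$ is $m(m^2-1)$, which is
negative at $m=\frac12$, so that one oscillator has negative frequency.

This net is not strongly additive. Our second example (Theorem 5.3) is an
irreducible sector of a strongly additive net, again with energy spectrum
$\R$, which is covariant in the sense of \cite[Sect.~3]{BCL}, namely under
translations and dilations. The net is an infinite tensor product of
diffeomorphism covariant nets.

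The second construction depends on the amenability of the
translation-dilation group and has no M\"obius covariant version. Indeed, if
a net is generated by an increasing sequence of diffeomorphism covariant
subnets, we show that a M\"obius covariant representation has positive
energy exactly when its center is pointwise invariant (Theorem 5.4). This
applies in particular to irreducible representations.

Since positivity of the energy is a real restriction, one wants it to be
stable under the operations on sectors. We prove this for every net (Theorem
4.4), as a consequence of a left inverse criterion that needs neither strong
additivity nor irreducibility (Theorem 4.1). The modular framework is that
of \cite{BCL}. The new point is that an inequality between left inverses
holds in general and is all that composition requires.

We do not decide whether strong additivity and full M\"obius covariance,
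taken together, imply positive energy for the irreducible sectors of every
net. Theorem 5.4 proves this for the inductive limits above, and we know of
no strongly additive net outside that class.

\section{Representations of the translation-dilation and M\"obius groups}

Hilbert spaces are separable, scalar products are linear in the second
variable and unitary representations are strongly continuous. Let $G$ be the
universal cover of $PSL(2,\R)$ and $P\subset G$ the subgroup generated by
the translations $\tau_a:x\mapsto x+a$ and the dilations
$\delta_t:x\mapsto e^tx$. We put $\delta^a_t=\tau_a\delta_t\tau_{-a}$.

The {\it energy} of a unitary representation $V$ of $P$ is the operator $H$
given by $V(\tau_a)=e^{iaH}$. Its spectrum is dilation invariant. We say
that the energy of a vector lies in a set if its spectral measure is
concentrated there. Positivity of the generator passes to pointwise strong
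limits of one-parameter groups, by dominated convergence. On $L^2(\R)$ we
have the irreducible representations
$$
(V_\pm(\tau_a)\xi)(u)=e^{\pm iae^u}\xi(u),\qquad
(V_\pm(\delta_t)\xi)(u)=\xi(u+t).
$$
If $H$ is positive and injective, $V$ is a multiple of $V_+$, by the
Stone--von Neumann theorem applied to $\log H$.

For a representation of $G$ let $L_0$ be the generator of the rotations. If
one of $H$, $L_0$ is bounded below, then both are positive
\cite[Lemma 3.1]{We}.

We first recall a criterion from \cite[Lemma 2.2, Prop.~2.4]{BCL}, see also
\cite{Da}.

\begin{stat}{2.1 Proposition}
Let $V$ be a unitary representation of $P$, define positive operators $D_a$
by $D_a^{it}=V(\delta^a_{-2\pi t})$, and let $a<c$.

{\rm a)} If $H\geq0$, every $\xi\in\D(D_c^{1/2})$ belongs to $\D(D_a^{1/2})$
and $\|D_a^{1/2}\xi\|=\|D_c^{1/2}\xi\|$.

{\rm b)} If $\D(D_a^{1/2})$ contains a core for $D_c^{1/2}$, then $H\geq0$.
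\end{stat}

For the group $P$, large energies of opposite sign may cancel in an almost
invariant vector.

\begin{stat}{2.2 Lemma}
Given $R,\varepsilon>0$, there are $R'>0$ and a unit vector $\Psi$ in the
space of $V=V_+\otimes V_-$ with the following properties: its energy in the
first factor lies in $(R,\infty)$, its energy in the second factor lies in
$[-R',0]$, its total energy lies in $[-\varepsilon,0]$, and
$$
\|V(\tau_a)\Psi-\Psi\|\leq\varepsilon|a|,\qquad
\|V(\delta_t)\Psi-\Psi\|\leq\varepsilon|t|^{1/2}.
$$
Moreover the positive energy part of $V$ is an infinite multiple of $V_+$.
\end{stat}

\begin{pf}
On $L^2(\R^2,du\,dv)$ the total energy is $e^u-e^v$. Choose $u_0$ with
$e^{u_0}>R$, put $\ell=2/\varepsilon^2$ and choose $\eta>0$ with
$e^{u_0+\ell}(e^\eta-1)\leq\varepsilon$. Let $\Psi$ be the normalized
characteristic function of
$\{u_0\leq u\leq u_0+\ell,\ 0\leq v-u\leq\eta\}$. The assertions about
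energies and translations are clear, and
$\|V(\delta_t)\Psi-\Psi\|^2\leq2|t|/\ell$. Finally the positive energy part
is $L^2(\{u>v\})$, where all bounded functions of $u-v$ commute with $V$.
\end{pf}

For $G$ such a cancellation is prevented by the next lemma, a quantitative
form of non-amenability in the spirit of \cite{Be}. We denote by $L_+$ and
$L_-=L_+^*$ the closed raising and lowering operators, with
$[L_0,L_\pm]=\pm L_\pm$ and $[L_-,L_+]=2L_0$.

\begin{stat}{2.3 Lemma}
For every unitary representation $V$ of $G$ there are $F,B\in V(G)''$ with
$\|F\|\leq1$ and $\min(1,2|L_0|)\leq B\leq1$ such that, for all smooth
vectors $\xi$,
$$
(\xi,FL_+\xi)-(L_-\xi,F\xi)=(\xi,B\xi).
$$
\end{stat}

\begin{pf}
The Casimir operator $C$, suitably normalized, is self-adjoint and
affiliated to the center of $V(G)''$, and
$$
L_+L_-=w(L_0-\tfrac12),\qquad L_-L_+=w(L_0+\tfrac12),\qquad w(x):=x^2+C .
$$
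These identities can be read in the irreducible components of $V$, where $C$
is a scalar and $L_\pm$ are weighted shifts of an eigenbasis of $L_0$
\cite{Pu}. We use the joint functional calculus of $L_0$ and $C$. Put
$$
s=\max(-C,0)^{1/2},\qquad \Phi(x)=\sgn(x)\max(|x|-s,0).
$$
At a point $(m,C)$ of the joint spectrum we have $w(m\pm\frac12)\geq0$.
Hence $|m\pm\frac12|\geq s$ and $\Phi(m\pm\frac12)^2\leq w(m\pm\frac12)$.

Let $L_-=u\,w(L_0-\frac12)^{1/2}$ be the polar decomposition and set
$F=u\,(\Phi/\sqrt w)(L_0-\frac12)$, with $0/0=0$. This is a contraction. As
$u^*$ raises $L_0$ by one and $uu^*$ is the support of $w(L_0+\frac12)$,
$$
(L_-\xi,F\xi)=(\xi,\Phi(L_0-\tfrac12)\xi),\qquad
FL_+\xi=u\Phi(L_0-\tfrac12)u^*\xi=\Phi(L_0+\tfrac12)\xi .
$$
Thus we take for $B$ the function $\Phi(m+\frac12)-\Phi(m-\frac12)$. If
$|m|>\frac12$ its value is $1$. If $|m|\leq\frac12$ its value is $1-2s$,
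which is at least $2|m|$ because $s\leq\frac12-|m|$.
\end{pf}

\begin{stat}{2.4 Corollary}
Let $W$ and $V_n$, $n\geq1$, be unitary representations of $G$ on the same
space such that $W(g)V_n(g)^*\in V_n(G)'$ for all $g$ and $n$. Suppose that
every weak limit point of every bounded sequence $F_n\in V_n(G)''$ commutes
with $W$. Then $V_n(g)\to1$ strongly for every $g\in G$.
\end{stat}

\begin{pf}
The map $V_n'(g)=W(g)V_n(g)^*$ is a representation commuting with $V_n$. Let
$F_n,B_n$ be given by Lemma 2.3 for $V_n$. On a vector $\xi$ that is smooth
for the representation $V_n'\times V_n$ of $G\times G$, the generators of
$W$ are the sums of those of $V_n'$ and $V_n$. Since $F_n$ commutes with
$V_n'$, we get
$$
(\xi,B_n\xi)=(\xi,F_nL^W_+\xi)-(L^W_-\xi,F_n\xi). \eqno(2.1)
$$
In particular (2.1) holds for $\xi=W(f)\zeta$, with $f\in C_c^\infty(G)$ and
$\zeta$ such a smooth vector, and then for arbitrary $\zeta$ by continuity.

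The right hand side of (2.1) vanishes if $F_n$ is replaced by a weak limit
point of the sequence. So $(\xi,B_n\xi)\to0$ for a dense set of $\xi$, and
the lower bound for $B_n$ gives $V_n(g)\to1$ for every rotation $g$. The
elements $g$ with $V_n(g)\to1$ form a subgroup, which is normal because
$V_n(hgh^{-1})=W(h)V_n(g)W(h)^*$. A normal subgroup containing the rotations
is all of $G$.
\end{pf}

\section{Preliminaries on local nets and their sectors}

A {\it net} $\A$ is an isotone and local family of von Neumann algebras
$\A(I)$ on a Hilbert space $\HH\neq\mathbb C$, indexed by the proper open
intervals of $S^1=\R\cup\{\infty\}$. It is covariant under a positive energy
representation $U$ of $PSL(2,\R)$, and there is a cyclic unit vector
$\Omega$ spanning the $U$-invariant vectors. We write $\alpha_g=\Ad U(g)$
and $\omega=(\Omega,\cdot\,\Omega)$. The Reeh--Schlieder and
Bisognano--Wichmann properties and Haag duality on $S^1$ hold, the $\A(I)$
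are type III factors, and those with $I$ bounded in $\R$ generate $B(\HH)$
\cite{GL}. The net is {\it strongly additive} if
$\A(I)=\A(I_1)\vee\A(I_2)$ whenever $I_1\cup I_2$ is $I$ minus a point. For
diffeomorphism covariance we follow \cite{We}.

A {\it representation} $\pi$ is a family of normal representations $\pi_I$
of the $\A(I)$ on one Hilbert space, compatible with inclusions; they
generate a von Neumann algebra $\pi(\A)''$. A sector is a unitary
equivalence class of representations. We call $\pi$ {\it translation
covariant}, {\it covariant} or {\it M\"obius covariant} if there is a
unitary representation $V_\pi$ of the translations, of $P$ or of $G$
respectively, with
$$
\Ad V_\pi(g)\circ\pi_I=\pi_{gI}\circ\alpha_g .
$$
It has {\it positive energy} if $V_\pi$ can be chosen with $H\geq0$. If
$\pi$ is irreducible, $H$ is determined up to an additive constant. If $\A$
is strongly additive, the bounded intervals of $\R$ already generate
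$\pi(\A)''$, so irreducibility on $S^1$ and on $\R$ are the same.

Let $M_a=\A(a,\infty)$. A {\it morphism} will be a unital endomorphism
$\rho$ of $\bigcup_aM_a$ which is normal on each $M_a$ and is the identity
on $\A(I)$ for bounded $I\subset(-\infty,0)$. Covariance is defined as
above. Every representation is equivalent to one localized in a bounded
interval of $(0,\infty)$, and this defines a morphism. By duality
$\rho(M_a)\subset M_a$ for $a\leq0$. If $\rho$ is covariant, the cocycle
$z_\rho(g)=V_\rho(g)U(g)^*$ belongs to $M_{\min(0,g0)}$. The composition of
two covariant morphisms is covariant under
$$
V_{\rho\sigma}(g)=\rho(z_\sigma(g))V_\rho(g). \eqno(3.1)
$$
The same formula applies to translation covariance and, for $g$ near the
identity, to M\"obius covariance \cite{GL}.

The following constructions are taken from \cite[Sect.~3, 5, App.~A]{BCL}
and do not use strong additivity; see \cite{St} for the modular theory. Let
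$(\rho,V_\rho)$ be a covariant morphism and $a\leq0$. There is a normal
faithful semifinite weight $\psi_a=\psi_a^\rho$ on $M_a$ with
$(D\psi_a:D\omega)_t=z_\rho(\delta^a_{-2\pi t})$. Its spatial derivative
with respect to $\omega|_{M_a'}$ is the operator $D_a$ that Proposition 2.1
associates with $V_\rho$. Therefore
$$
\psi_a(XX^*)=\|D_a^{1/2}X\Omega\|^2,\qquad X\in M_a, \eqno(3.2)
$$
where the norm is $+\infty$ outside the domain, and the vectors $X\Omega$
for which (3.2) is finite form a core for $D_a^{1/2}$.

Since $\sigma^{\psi_a}_t\circ\rho=\rho\circ\sigma^\omega_t$, Haagerup's
theorem gives a unique normal faithful semifinite operator valued weight
$E_a$ from $M_a$ to $\rho(M_a)$ with $\psi_a=\omega\rho^{-1}E_a$. The
{\it unbounded left inverse} $\phi_a=\phi_a^\rho=\rho^{-1}E_a$ maps $M_a^+$
to the extended positive part $\overline{M_a}^+$, and
$$
\psi_a=\omega\circ\phi_a,\qquad
\phi_a(\rho(Y)^*X\rho(Y))=Y^*\phi_a(X)Y,\quad Y\in M_a. \eqno(3.3)
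$$
Finally, for the representation (3.1),
$$
\psi_a^{\rho\sigma}=\psi_a^\sigma\circ\phi_a^\rho, \eqno(3.4)
$$
because both weights have the Connes cocycle
$\rho((D\psi_a^\sigma:D\omega)_t)(D\psi_a^\rho:D\omega)_t$ with respect to
$\omega$.

\section{Positivity of the energy without strong additivity}

In this section $\A$ is an arbitrary net and morphisms may be reducible. For
$a<c$ we regard $\overline{M_c}^+$ as a subset of $\overline{M_a}^+$.

\begin{stat}{4.1 Theorem}
For a covariant morphism $(\rho,V_\rho)$ the following are equivalent:
\begin{description}
\item{\rm 1)} $V_\rho$ has positive energy;
\item{\rm 2)} for all $a<c\leq0$ and $X\in M_c^+$ we have
$\phi_a(X)\leq\phi_c(X)$, with equality if $\phi_c(X)$ is bounded;
\item{\rm 3)} for some $a<c\leq0$ we have $\psi_a\leq\psi_c$ on $M_c^+$.
\end{description}
\end{stat}

\begin{pf}
$1)\Rightarrow2)$. By (3.2) and Proposition 2.1 a), the weights $\psi_a$ and
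$\psi_c$ agree on those elements of $M_c^+$ where $\psi_c$ is finite. Fix
$X\in M_c^+$ and let $q_a,q_c:\HH\to[0,\infty]$ be the lower semicontinuous
quadratic forms of $\phi_a(X)$ and $\phi_c(X)$. For $Y\in M_c$, (3.3) gives
$$
q_a(Y\Omega)=\psi_a(\rho(Y)^*X\rho(Y)),\qquad
q_c(Y\Omega)=\psi_c(\rho(Y)^*X\rho(Y)).
$$
Hence $q_a(Y\Omega)=q_c(Y\Omega)$ whenever the latter is finite.

Write $\phi_c(X)=he+\infty(1-e)$, with $e\in M_c$ a projection and $h$
affiliated to $eM_ce$, and let $e_n\leq e$ be the spectral projection of $h$
for $[0,n]$. As $\Omega$ is cyclic for $M_c$, the space
$\bigcup_ne_nM_c\Omega\subset M_c\Omega$ is a core for $q_c$. The two forms
agree on it, so $q_a\leq q_c$ everywhere by the lower semicontinuity of
$q_a$. If $q_c$ is bounded, so is $q_a$, and the two forms coincide because
they agree on a dense subspace.

$2)\Rightarrow3)$. Apply $\omega$.

$3)\Rightarrow1)$. By (3.2) the core
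$\{X\Omega: X\in M_c,\ \psi_c(XX^*)<\infty\}$ of $D_c^{1/2}$ is contained in
$\D(D_a^{1/2})$, so Proposition 2.1 b) applies.
\end{pf}

Let $\rho$ be a M\"obius covariant representation localized in $I_0$. The
dilations of any interval $I\supset I_0$ define $\psi_I$ and $\phi_I$ on
$\A(I)$ as above. These left inverses are always covariant:
$$
\phi_{gI}\circ\Ad V_\rho(g)=\alpha_g\circ\phi_I,\qquad I\cap gI\supset I_0 .
$$
Indeed, if $X\in\A(I)$ then $V_\rho(g)XU(g)^*\in\A(gI)$ by duality, so (3.2)
gives $\psi_{gI}\circ\Ad V_\rho(g)=\psi_I$, and the uniqueness in Haagerup's
theorem applies.

\begin{stat}{4.2 Corollary}
$V_\rho$ has positive energy iff, for all $I_0\subset I\subset\tilde I$ and
$X\in\A(I)^+$, we have $\phi_{\tilde I}(X)\leq\phi_I(X)$, with equality if
$\phi_I(X)$ is bounded.
\end{stat}

\begin{pf}
If $I$ and $\tilde I$ share an endpoint, place it at $\infty$ and use
Theorem 4.1 or its mirror image. In general insert an interval sharing one
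endpoint with $I$ and the other with $\tilde I$.
\end{pf}

Thus positive energy means that $\phi_{\tilde I}$ extends the densely
defined map $\phi_I$ in the above sense. In \cite[Cor.~5.17]{BCL}, for $\A$
strongly additive and $\rho$ irreducible, the criterion is equality on all
of $\A(I)^+$. We do not claim that equality in general.

\begin{stat}{4.3 Proposition}
Let $(\rho,V_\rho)$ and $(\sigma,V_\sigma)$ be translation covariant
morphisms such that $V_\rho$ and $V_\sigma$ have positive energy. Then
$V_{\rho\sigma}$ has positive energy.
\end{stat}

\begin{pf}
Assume first that $V_\rho$ and $V_\sigma$ implement all of $P$. Let
$a<c\leq0$. Elements of $\overline{M_c}^+$ are increasing limits of elements
of $M_c^+$, so the inequality $\psi_a^\sigma\leq\psi_c^\sigma$ holds on
$\overline{M_c}^+$. By (3.4) and Theorem 4.1, for $X\in M_c^+$,
$$
\psi_a^{\rho\sigma}(X)=\psi_a^\sigma(\phi_a^\rho(X))
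\leq\psi_a^\sigma(\phi_c^\rho(X))
\leq\psi_c^\sigma(\phi_c^\rho(X))=\psi_c^{\rho\sigma}(X).
$$
So $V_{\rho\sigma}$ has positive energy, again by Theorem 4.1.

In general we induce from the translations to $P$. The morphism
$\rho_s=\alpha_{\delta_s}\rho\,\alpha_{\delta_s}^{-1}$ has positive energy
under $V_{\rho_s}(\tau_a)=\alpha_{\delta_s}(V_\rho(\tau_{e^{-s}a}))$. On
$L^2(\R,\HH)$ the direct integral $\int^\oplus\rho_s\,ds$ is covariant, with
translations $\int^\oplus V_{\rho_s}ds$ and dilations
$\xi(s)\mapsto U(\delta_t)\xi(s-t)$. Choose a unitary $w:L^2(\R,\HH)\to\HH$
which, in an orthonormal basis of $L^2(\R)$, is a row of isometries of
$M_0$. It carries the direct integral to a covariant morphism $\tilde\rho$
with positive energy. Define $\tilde\sigma$ likewise.

By (3.1), the unitary $\tilde\rho(w)(w\otimes1)$, with $\tilde\rho$ applied
entrywise, carries
$$
\iint^\oplus\rho_s(z_{\sigma_{s'}}(\tau_a))V_{\rho_s}(\tau_a)\,ds\,ds'
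=\iint^\oplus V_{\rho_s\sigma_{s'}}(\tau_a)\,ds\,ds'
$$
to $V_{\tilde\rho\tilde\sigma}(\tau_a)$. By the first case,
$V_{\rho_s\sigma_{s'}}$ has positive energy for almost all $(s,s')$. The
integrand is strongly continuous in $(s,s')$, as $\rho$ is normal on
half-lines, so the same holds at $s=s'=0$.
\end{pf}

\begin{stat}{4.4 Theorem}
For any net $\A$, composition, conjugation and direct integral decomposition
preserve the class of M\"obius covariant sectors with positive energy, and
also the class of translation covariant sectors with positive energy.
\end{stat}

\begin{pf}
Composition is covered by Proposition 4.3. Direct integral decompositions
are treated for arbitrary nets in \cite[Lemma 5.14]{BCL}. For the conjugate
$\Ad J\circ\rho\circ\Ad J$, where $J$ is the modular conjugation of
$(M_0,\Omega)$, one uses $g\mapsto JV_\rho(rgr)J$ with $r(x)=-x$, as in
\cite[Th.~5.13]{BCL}; its energy is $JHJ$.
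\end{pf}

\section{Irreducible sectors with infinite dimension}

The two sectors constructed below have infinite index, by
\cite[Cor.~4.4]{BCL}.

\subsection{A M\"obius covariant sector with negative energy}

Let $\mathcal S^\pm$ be the spaces of smooth real functions on $\R$ with
$f(\theta+2\pi)=\pm f(\theta)$. We write $f=\sum_mf_me^{-im\theta}$, with
$m\in\Z$ for $\mathcal S^+$ and $m\in\Z+\frac12$ for $\mathcal S^-$. The
group $G$ acts on the angle $\theta\in\R$, hence on $\mathcal S^\pm$,
regarded as vector fields: $(g_*f)(g\theta)=g'(\theta)f(\theta)$.

Put $p(m)=m(m^2-1)$ and let $\K^\pm$ be the complex Hilbert spaces of
sequences $(f_m)_{p(m)>0}$ with scalar product
$$
\langle f,h\rangle=\sum_{p(m)>0}p(m)\overline{f_m}\,h_m .
$$
The index sets are $\{2,3,\dots\}$ for $\K^+$ and
$\{-\frac12,\frac32,\frac52,\dots\}$ for $\K^-$. The natural real linear
maps $\mathcal S^\pm\to\K^\pm$ have dense range. As $p$ is odd, in both
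cases
$$
\mathrm{Im}\langle f,h\rangle=-\frac1{4\pi}\int_0^{2\pi}f\,\Lambda h\,d\theta,
\qquad \Lambda h=h'''+h'. \eqno(5.1)
$$
This form is $G$-invariant, because for $k=1,\cos\theta,\sin\theta$
$$
(kf'-k'f)\Lambda h+f\Lambda(kh'-k'h)=(kf\Lambda h)' .
$$
Let $W^\pm(f)$, $f\in\mathcal S^\pm$, be the Weyl operators on the symmetric
Fock spaces $\HH^\pm$ over $\K^\pm$; both families are irreducible. Even and
odd will refer to the parity of the particle number, which implements
$f\mapsto-f$.

Let $\hat I\subset\R$ be a lift of an interval $I$ of $S^1$. A real function
$f\in C_c^\infty(\hat I)$ has extensions $f^\pm\in\mathcal S^\pm$, and we
put
$$
\F^\pm(I)=\{W^\pm(f^\pm): f\in C_c^\infty(\hat I)\}'' .
$$
On $\K^+$ the group acts by the unitary representation of lowest weight $2$,
and $\F^+$ is the net of the derivative of the $U(1)$ current \cite{GLW}.
Let $\A$ be its even part, acting on the even subspace of $\HH^+$. Notice
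that
$\mathrm{Tr}\,e^{-\beta L_0}\leq\prod_{m\geq2}(1-e^{-\beta m})^{-1}<\infty$
for all $\beta>0$.

By Lemma A.1 the map $W^+(f^+)\mapsto W^-(f^-)$ extends to an isomorphism of
$\F^+(I)$ onto $\F^-(I)$. A change of lift multiplies $f^-$ by a fixed sign.
Hence the restriction $\pi_I$ of this isomorphism to $\A(I)$ does not depend
on the lift, and the $\pi_I$ form a representation of $\A$. For the current
itself this is the familiar twisted sector of the $\Z_2$ orbifold.

\begin{stat}{5.1 Theorem}
The restriction of $\pi$ to the even subspace of $\HH^-$ is an irreducible
M\"obius covariant representation of the net $\A$ on $S^1$. Its conformal
Hamiltonian is unbounded below and its energy spectrum is $\R$.
\end{stat}

\begin{pf}
Call an interval short if its length is less than $\pi/2$. Any two short
intervals lie in a common proper interval. By a partition of unity, the
$\F^-(I)$ with $I$ short generate $B(\HH^-)$. So the even part of $B(\HH^-)$
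is the weakly closed span of the products $X_1\cdots X_n$ of homogeneous
elements of these algebras with an even number of odd factors.

Fix a short interval $I_0$ and an odd self-adjoint unitary $v\in\F^-(I_0)$,
for instance the sign of a nonzero field operator. Inserting $v^2=1$ where
needed, we write such a product as a product of even elements
$v^{\epsilon_{j-1}}X_jv^{\epsilon_j}$, with $\epsilon_j\in\{0,1\}$ and
$\epsilon_0=\epsilon_n=0$. Each of these lies in the even part
$\pi_L(\A(L))$ of some $\F^-(L)$. Thus $\pi(\A)''$ is the even part of
$B(\HH^-)$, which proves irreducibility.

By Lemma A.2 there is an even unitary representation $V$ of $G$ on $\HH^-$
implementing $f\mapsto g_*f$. Since $(g_*f)^\pm=g_*(f^\pm)$, it makes $\pi$
M\"obius covariant. The rotation by $t$ multiplies $f_m$ by $e^{imt}$, so it
is also implemented by the second quantization of this unitary. By the
irreducibility of the Weyl operators there is a constant $c$ with
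$$
L_0=c-\tfrac12N_{-1/2}+\sum_{m\geq3/2}mN_m ,
$$
where $N_m$ is the number operator of the mode $m$. On the even subspace
$L_0$ has the eigenvalues $c-k$ and $c+3k$ for all $k\in\mathbb N$. By the
fact recalled in Section 2, applied to this representation and to its
complex conjugate, $H$ is unbounded below and above. Its spectrum is
dilation invariant, hence equal to $\R$.
\end{pf}

\subsection{A sector of a strongly additive net with negative energy}

We first realize a given state in a charged sector in such a way that it is
almost invisible in finitely many intervals. The averaging estimate that we
use is a version of the convex split lemma \cite{ADJ}.

\begin{stat}{5.2 Lemma}
Let $V$ be an infinite multiple of $V_+$ on $\K$, let $\N$ be a von Neumann
algebra and $\varphi$ a normal state of $\N\bar\otimes B(\K)$. Given
$\varepsilon>0$ and finitely many intervals, there are a strongly additive,
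diffeomorphism covariant net $\B$ and an irreducible representation $\pi$ of
$\B$ on $\K$, covariant under $V$, such that for each of these intervals $I$
$$
\|\varphi\circ(\id\otimes\pi_I)-\varphi|_\N\otimes\omega|_{\B(I)}\|<\varepsilon .
$$
\end{stat}

\begin{pf}
Let $\C$ be the $U(1)$ current net, acting on the sum $\HH_e\oplus\HH_o$ of
the even and odd subspaces. It is split, diffeomorphism covariant and
strongly additive \cite{BS}. The finite group
$\Gamma_N=\Z_2^N\rtimes\Z_N$ acts on $\C^{\otimes N}$ by sign changes and
cyclic permutations. The fixed point net $\B_N$ is diffeomorphism covariant,
as $\Gamma_N$ commutes with the diffeomorphisms. It is strongly additive,
since this holds for the fixed points of any finite group acting on a split,
strongly additive net \cite[Prop.~2.5]{Xu}.

Averaging the local algebras over $\Gamma_N$ we see that the $\B_N(I)$
generate $\Gamma_N'$. The space $\K_N=\HH_o\otimes\HH_e^{\otimes(N-1)}$ and
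its cyclic permutations are the eigenspaces of $N$ distinct characters of
$\Z_2^N$. So $\K_N$ is invariant under $\Gamma_N'$, and every operator on
$\K_N$ is the restriction of an element of $\Gamma_N'$, namely the sum of
its cyclic permutations. Thus $\B_N$ acts irreducibly on $\K_N$. As
representations of $P$, both $\HH_o$ and $\K_N$ are infinite multiples of
$V_+$, and $v_N\xi=\xi\otimes\Omega\otimes\cdots\otimes\Omega$ is an
equivariant isometry of $\HH_o$ into $\K_N$.

Let $I'$ be the interval complementary to $I$, let $Y,Z\in\C(I')$ be odd and
$X\in\B_N(I)$. Write $\Omega_N=\Omega^{\otimes N}$ and let $(Z^*Y)_j$ act on
the $j$-th factor. By locality and the cyclic invariance of $X\Omega_N$,
$$
(v_NY\Omega,Xv_NZ\Omega)
=\Big(\frac1N\sum_{j=1}^N(Z^*Y)_j\Omega_N,\ X\Omega_N\Big).
$$
The components of the vectors $(Z^*Y)_j\Omega_N$ orthogonal to $\Omega_N$
are mutually orthogonal, whence
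$$
|(v_NY\Omega,Xv_NZ\Omega)-(Y\Omega,Z\Omega)\,\omega(X)|
\leq N^{-1/2}\|X\|\,\|Y\|\,\|Z\| .
$$
The maps $\Theta_{N,I}(X)=v_N^*Xv_N$ are unital and completely positive, the
vectors $Y\Omega$ are dense in $\HH_o$, and product functionals are total in
the predual of a tensor product. Therefore, for every normal functional
$\chi$ on $\N\bar\otimes B(\HH_o)$ and every $I$,
$$
\|\chi\circ(\id\otimes\Theta_{N,I})-\chi|_\N\otimes\omega|_{\B_N(I)}\|\to0,
\qquad N\to\infty. \eqno(5.2)
$$

Now choose a normal state $\chi$ with $\|\chi-\varphi\|<\varepsilon/3$ and
support in $1\otimes e$, where $e$ projects onto finitely many copies of
$V_+$ in $\K$. Identify $e\K$ with a $P$-invariant subspace of $\HH_o$, and
take $N$ such that the norm in (5.2) is less than $\varepsilon/3$ for the
given intervals. The restriction of $v_N$ to $e\K$ extends to a
$P$-equivariant unitary $\K\to\K_N$, because both orthogonal complements are
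infinite multiples of $V_+$. We take $\B=\B_N$ and transport its
representation on $\K_N$ to $\K$ by this unitary.
\end{pf}

Infinite tensor products were used by Carpi and Weiner \cite[Sect.~6]{CW} to
obtain strongly additive nets without diffeomorphism symmetry. We represent
such a net by regrouping a chain of entangled pairs, as in the valence bond
construction \cite{AKLT}.

\begin{stat}{5.3 Theorem}
There is a strongly additive net $\A$ with an irreducible covariant
representation whose energy spectrum is $\R$. The net is an infinite tensor
product of diffeomorphism covariant nets.
\end{stat}

\begin{pf}
{\it The representation of $P$.}
Let $\mathcal X_n$ and $\mathcal Y_n$ be copies of the spaces of $V_+$ and
$V_-$. Take a unit vector $\Psi_0\in\mathcal Y_0$ with energy in $[-2,-1]$
and put $R_0=2$. For $n\geq1$, Lemma 2.2 with $R=R_{n-1}$ and
$\varepsilon=2^{-n}$ gives $\Psi_n\in\mathcal X_n\otimes\mathcal Y_n$ and
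$R_n=R'$. Let
$$
\LL=\mathcal Y_0\otimes(\mathcal X_1\otimes\mathcal Y_1)\otimes
(\mathcal X_2\otimes\mathcal Y_2)\otimes\cdots
$$
be the infinite tensor product along $\Psi=\Psi_0\otimes\Psi_1\otimes\cdots$.
The errors in Lemma 2.2 are summable, uniformly on compact subsets of $P$.
So the product of the representations converges to a unitary representation
$V$ of $P$ on $\LL$, and the energy of $\Psi$ lies in $[-3,-1]$.

We now pair $\mathcal X_n$ with its left neighbor. Let $\K_n$ be the
positive energy part of $\mathcal Y_{n-1}\otimes\mathcal X_n$, an infinite
multiple of $V_+$, and $Q_n$ the corresponding projection on $\LL$. The
$Q_n$ commute with each other and with $V$. In $\Psi$ the energy of
$\mathcal Y_{n-1}$ is at least $-R_{n-1}$ and that of $\mathcal X_n$ exceeds
$R_{n-1}$, so $Q_n\Psi=\Psi$. Put $Q=\prod_nQ_n$ and $\HH_\pi=Q\LL$. This
space is $V$-invariant and contains $\Psi$, and for every $n$ there is a
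factorization
$$
\HH_\pi=\K_1\otimes\cdots\otimes\K_n\otimes\LL_n \eqno(5.3)
$$
of representations of $P$. Let $\N_n=B(\K_1\otimes\cdots\otimes\K_n)$ and
$\N_0=\mathbb C$. The operators acting on finitely many factors are weakly
dense in $B(\LL)$; compressing by $Q$, we find that $\bigcup_n\N_n$ is
weakly dense in $B(\HH_\pi)$.

The energy spectrum on $\HH_\pi$ meets $[-3,-1]$. It is dilation invariant
and, by (5.3) with $n=1$, stable under the addition of positive numbers.
Hence it is $\R$.

{\it The net.}
Choose intervals $I_1,I_2,\dots$ such that every proper interval is
contained in one of them. Let $\varphi_n$ be the state of $\N_n$ given by
$\Psi$. Lemma 5.2 provides nets $\B_n$ with irreducible representations
$\pi_n$ on $\K_n$, covariant under the given action of $P$, such that
$$
\|\varphi_n\circ(\id\otimes\pi_{n,I})-\varphi_{n-1}\otimes\omega\|<2^{-n},
\qquad I\subset I_k,\ k\leq n. \eqno(5.4)
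$$
Let $\A=\bigotimes_n\B_n$ be the infinite tensor product along the vacuum
vectors. It is a net, and it is strongly additive because its factors are.
On the weakly dense subalgebra
$\bigcup_n\B_1(I)\bar\otimes\cdots\bar\otimes\B_n(I)$ of $\A(I)$ we define
$\pi_I=\bigotimes_n\pi_{n,I}$, acting on $\HH_\pi$ through (5.3).

{\it Local normality.}
Fix $I\subset I_k$ and $m\geq k$. On
$\N_m\bar\otimes\bigotimes_{j>m}\B_j(I)$ consider the normal states
$$
\chi_n=\big(\varphi_n\circ(\id\otimes\pi_{m+1,I}\otimes\cdots\otimes\pi_{n,I})\big)
\otimes\omega\otimes\omega\otimes\cdots,\qquad n\geq m.
$$
By (5.4) we have $\|\chi_n-\chi_{n-1}\|<2^{-n}$, so $\chi_n$ converges in
norm to a normal state $\chi$. For $A\in\N_m$ and $X$ in the above dense
subalgebra,
$$
(A\Psi,\pi_I(X)A\Psi)
=\chi\big(A^*(\pi_{1,I}\otimes\cdots\otimes\pi_{m,I}\otimes\id)(X)A\big),
$$
and the right hand side is a normal functional on $\A(I)$. As $m$ and $A$
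vary, the vectors $A\Psi$ are dense in $\HH_\pi$. Therefore $\pi_I$ extends
to a normal representation of $\A(I)$.

Compatibility with inclusions and covariance under $V$ hold on the dense
subalgebras, hence everywhere. Finally $\pi(\A)''$ contains every $\N_n$, so
$\pi$ is irreducible.
\end{pf}

By strong additivity this sector is irreducible on $\R$ as well, and it can
be localized in any bounded interval. It is thus a covariant irreducible
morphism for which the equivalent conditions of \cite[Cor.~5.10]{BCL} fail.

\subsection{M\"obius covariant sectors of inductive limit nets}

We use the theorem of \cite{DFK,We} in the following form (see also
\cite[Prop.~4.8]{CG}): every representation $\pi$ of a diffeomorphism
covariant net $\B$ is M\"obius covariant under a positive energy
representation of $G$ with values in $\pi(\B)''$. Dividing by the inner
representation of a subnet is an idea taken from K\"oster \cite{Ko}.

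\begin{stat}{5.4 Theorem}
Let $\A_1\subset\A_2\subset\cdots$ be M\"obius covariant subnets of a net
$\A$, each diffeomorphism covariant in its own vacuum representation, with
$\A(I)=\bigvee_n\A_n(I)$. A M\"obius covariant representation $\pi$ of $\A$
has positive energy iff $G$ acts trivially on the center of $\pi(\A)''$. In
particular, irreducible and factorial M\"obius covariant representations
have positive energy.
\end{stat}

\begin{pf}
Put $\RR=\pi(\A)''$ and $\RR_n=\pi(\A_n)''$. If $\pi$ has positive energy,
the translations are inner automorphisms of $\RR$ by Borchers' theorem
\cite{Bo}. Their conjugates generate $G$, so $G$ fixes the center pointwise.

Conversely assume that $V_\pi$ commutes with the center. Let $U_n$ be the
positive energy representation with values in $\RR_n$ that implements $G$ on
$\RR_n$. For $k\geq n$ the unitaries
$$
V_{n,k}(g)=U_n(g)^*U_k(g)
$$
belong to $\RR_n'\cap\RR_k$, and hence form a representation of $G$. The
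operator $V_\pi(g)V_{n,k}(g)^*$ is the product of
$V_\pi(g)U_k(g)^*\in\RR_k'$ and $U_n(g)\in\RR_n$, so it commutes with
$V_{n,k}(G)$.

Take any sequence $k_n\geq n$. A weak limit point of a bounded sequence
$F_n\in V_{n,k_n}(G)''$ lies in $\RR\cap\bigcap_n\RR_n'=\RR\cap\RR'$, so it
commutes with $V_\pi$. By Corollary 2.4, for all $g$ and $\xi$,
$$
\|U_{k_n}(g)\xi-U_n(g)\xi\|=\|V_{n,k_n}(g)\xi-\xi\|\to0 .
$$
Since the $k_n$ are arbitrary, $U_n(g)$ converges strongly for every $g$.
The limit $U_\infty$ is a measurable homomorphism into the unitary group,
hence strongly continuous. It implements $G$ on each $\RR_n$, thus on $\RR$,
and it has positive energy as a limit of positive energy representations.
\end{pf}

\begin{stat}{5.5 Corollary}
For the net of Theorem 5.3, every irreducible M\"obius covariant sector has
positive energy. The covariant sector constructed there is not M\"obius
covariant.
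\end{stat}

\begin{pf}
Apply Theorem 5.4 with $\A_n=\B_1\otimes\cdots\otimes\B_n$, and recall that
the energy of an irreducible sector is unique up to an additive constant.
\end{pf}

\appendix
\section{Appendix. The antiperiodic Fock representation}

We keep the notation of Section 5.1.

\begin{stat}{A.1 Lemma}
The map $W^+(f^+)\mapsto W^-(f^-)$, $f\in C_c^\infty(\hat I)$, extends to an
isomorphism of the von Neumann algebra $\F^+(I)$ onto $\F^-(I)$.
\end{stat}

\begin{pf}
By (5.1) the two families represent the same Weyl relations, and the Fock
vacua give two quasi-free states, with covariances
$$
\mu_\pm(f,h)=\mathrm{Re}\langle f^\pm,h^\pm\rangle
=\frac12\sum_m|p(m)|\,\overline{f^\pm_m}\,h^\pm_m .
$$
We check first that these are their GNS representations. If $\zeta\in\K^\pm$
is orthogonal to all the $f^\pm$, the distribution
$\sum_{p(m)>0}p(m)\overline{\zeta_m}e^{im\theta}$ vanishes on $\hat I$.
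After multiplication by $e^{i\theta/2}$ in the antiperiodic case, it is the
boundary value of a holomorphic function in the disc, so $\zeta=0$. Thus the
$f^\pm$ have dense complex span and the vacua are cyclic.

By the theorem of Araki and Yamagami \cite{AY}, two quasi-free states are
quasi-equivalent if they induce the same topology on the test functions and
the square roots of the operators representing their two-point functions
differ by a Hilbert--Schmidt operator. By the Powers--St{\o}rmer inequality
\cite{PS}, the second condition holds if the difference of the two-point
functions, here $\mu_--\mu_+$, is of trace class.

As $|p(m)|$ is comparable to $(1+|m|)^3$ on $\Z+\frac12$, the form $\mu_-$
gives the Sobolev $H^{3/2}$ topology for $f^-$. The form $\mu_+$ gives the
$H^{3/2}$ topology for $f^+$ modulo the span of $1,\cos\theta,\sin\theta$.
This finite dimensional space has trivial intersection with the closed
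subspace of functions supported in $\bar I$, so on the latter $\mu_+$ gives
the $H^{3/2}$ topology itself. Moreover $e^{i\theta/2}f^-=kf^+$, where $k$
is a smooth periodic function without zeros that equals $e^{i\theta/2}$ on
$\hat I$. Hence the two topologies coincide.

Up to a constant factor, $\mu_\pm$ has the kernel $\sum_m|p(m)|e^{imx}$,
$x=\theta'-\theta$. We have $|p(m)|=\sgn(m)p(m)$ unless $m=\pm\frac12$. As
distributions, with principal values,
$$
\sum_{m\in\Z+\frac12}\sgn(m)e^{imx}-\sum_{m\in\Z}\sgn(m)e^{imx}
=\frac{i}{\sin(x/2)}-i\cot(x/2)=i\tan(x/4),
$$
which is smooth for $|x|<2\pi$. Applying $p(-i\,d/dx)$ we see that
$\mu_--\mu_+$ has a kernel which is smooth near the closure of
$\hat I\times\hat I$. Extend it smoothly to the torus. Its Fourier expansion
writes $\mu_--\mu_+$ as a series of uniformly bounded rank one forms with
absolutely summable coefficients, so it is of trace class.
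\end{pf}

\begin{stat}{A.2 Lemma}
There is a unitary representation $V$ of $G$ by even operators on $\HH^-$
such that $V(g)W^-(f)V(g)^*=W^-(g_*f)$, $f\in\mathcal S^-$.
\end{stat}

\begin{pf}
As a real space, $\K^-$ is the space of real antiperiodic $H^{3/2}$
functions, on which $G$ acts strongly continuously by bounded symplectic
maps. Its complex structure $j$ multiplies $f_m$ by $i\,\sgn\,p(m)$. It
differs by a rank two operator with smooth kernel from the multiplication
$j_0$ by $i\,\sgn(m)$, whose principal value kernel is a constant multiple
of $1/\sin\frac{\theta-\theta'}2$. For $g\in G$ we have
$$
\sin\tfrac{g\theta-g\theta'}2=\sqrt{g'(\theta)g'(\theta')}\,\sin\tfrac{\theta-\theta'}2 .
$$
Hence the kernel of $g_*^{-1}j_0\,g_*-j_0$ is a constant multiple of
$$
\frac{(g'(\theta')/g'(\theta))^{3/2}-1}{\sin\frac{\theta-\theta'}2},
$$
a smooth function of $(g,\theta,\theta')$. Thus $[g_*,j]$ is
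Hilbert--Schmidt and depends continuously on $g$ in the Hilbert--Schmidt
norm. By Shale's theorem \cite{Sh} the maps $g_*$ are then implemented by a
continuous projective representation, which lifts to a unitary
representation $V$ of $G$ \cite{Ba}. Conjugating $V$ by the parity gives a
second implementation. The two differ by a character of $G$, by the
irreducibility of the Weyl operators, and $G$ has no nontrivial characters.
So $V$ is even.
\end{pf}

\end{document}
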